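\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\cd}{\mathsf{c}_{d,s}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Hr}{\mathsf{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Uu}{\mathfrak{U}}
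\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\indic}{\mathbf{1}}

\title[A short derivation of the Lake equation]{A short proof of the supercritical mean-field limit to the Lake equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosenzweig and Serfaty derived the Lake equation from Newton's law for trapped particles with Coulomb or super-Coulomb interactions, under the optimal relation between the number of particles and the Debye length. Their argument rests on a sharp commutator estimate and on higher regularity theory for the fractional obstacle problem. We give a short proof that imports neither. The commutator estimate is obtained, for Lipschitz fields and with the sharp error, from a heat kernel truncation and one integration by parts. The regularity theory is replaced by the incompressibility constraint of the Lake equation and the maximum principle. We also account for a term that appears when the fluid velocity is extended outside the lake.
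\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $N$ particles in $\R^d$, $d\ge1$, move according to
\begin{equation}\label{eq:ODE}
\begin{cases}
\dot x_i^t=v_i^t,\\
\displaystyle\dot v_i^t=-\gamma v_i^t-\frac1{\vep^2N}\sum_{j\ne i}\nabla\g(x_i^t-x_j^t)-\frac1{\vep^2}\nabla V(x_i^t),
\end{cases}
\qquad 1\le i\le N,
\end{equation}
with friction $\gamma\ge0$, a small parameter $\vep>0$, a confining potential $V$, and the interaction
\begin{equation}\label{eq:g}
\g(x)=\begin{cases}\frac1s|x|^{-s},&s\ne0,\\-\log|x|,&s=0,\end{cases}\qquad d-2\le s<d.
\end{equation}
Throughout, we set
\[
a\coloneqq\frac{d-s}2\in(0,1],\qquad b\coloneqq1-a.
\]
Then $(-\Delta)^a\g=\cd\delta_0$ with $\cd>0$, and $a=1$ is the Coulomb case. Let $\mu_V$ be the equilibrium measure and $\Sigma$ its support. The main theorem of Rosenzweig and Serfaty \cite{RS} says that, for well-prepared data and $\vep^2\gg N^{\frac sd-1}$, the particles follow the \emph{Lake equation}
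\begin{equation}\label{eq:Lake}
\partial_tu+\gamma u+u\cdot\nabla u=-\nabla p,\qquad\dv(\mu_Vu)=0,
\end{equation}
posed in $\Sigma$ with no flux through $\partial\Sigma$. The purpose of this article is to give an elementary proof of that theorem, including all the functional inequalities on which it depends.

\subsection{The combined mean-field and quasineutral limit}
For fixed $\vep$, the formal limit of \eqref{eq:ODE} as $N\to\infty$ is a Vlasov equation with Debye length $\vep$. Sending $\vep\to0$ pins the spatial density at $\mu_V$, and the pressure is the multiplier for this constraint. If the velocity is a function of position, one arrives at \eqref{eq:Lake}. When the two limits are taken together, the energy $N^{\frac sd-1}$ due to the discreteness of the charges is magnified by $\vep^{-2}$. This explains the condition on $\vep$, which cannot in general be relaxed \cite[Section 6]{RS}.

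\subsection{Prior work}
The modulated-energy approach to quasineutral limits is due to Brenier \cite{Bre}. Barr\'e, Chiron, Goudon and Masmoudi \cite{BCGM} used it to pass from the confined Vlasov--Poisson system to \eqref{eq:Lake}. For particles, Han-Kwan and Iacobelli \cite{HI} treated the Coulomb case on the torus, by adding a corrector to the energy of Duerinckx and Serfaty \cite[Appendix]{Ser}. Rosenzweig \cite{Ros23} reached the optimal scaling in that setting. The general result is \cite{RS}; see also the survey \cite{Ros26}. Its proof has two difficult inputs.

The first is the sharp commutator estimate of \cite{RScomm}. It is proved with the Caffarelli--Silvestre extension, the stress-energy tensor (following \cite{LS,Ser}), and a smearing of each charge at a radius depending on the configuration. Hess-Childs, Rosenzweig and Serfaty \cite{HRS} avoid the smearing by writing $\g$ as an integral over scales and cutting off the small ones. They use Bessel kernels and Kato--Ponce inequalities, and cover $0\le s<d$, but they need more than a Lipschitz bound on the vector field. Lee and Rose \cite{LR} avoid the extension, for $d\ge3$, by writing $\g$ as a superposition of Yukawa potentials (a single Yukawa potential is treated in \cite{JQWZ}). They retain configuration-dependent radii and regularize the charges by balayage.

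The second input is the bound $|u\cdot\nabla\zeta|\le C\zeta$ for the effective confinement $\zeta$ defined in \eqref{eq:zeta}. In the Coulomb case it is taken from \cite{BCGM}. In the other cases it is derived in \cite[Appendix B]{RS} from optimal regularity for the fractional obstacle problem \cite{CSS}, together with higher regularity of the free boundary and boundary Schauder estimates \cite{AR}.

\subsection{Informal statement of the main result}
Write $X_N=(x_i)_{i}$, $Z_N=(x_i,v_i)_i$ and $\mu_N=\frac1N\sum_i\delta_{x_i}$. The \emph{modulated potential energy} is
\[
\Fr_N(X_N,\mu)\coloneqq\frac12\iint_{x\ne y}\g(x-y)\,d(\mu_N-\mu)^{\otimes2}(x,y).
\]
The \emph{total modulated energy} of \cite{RS} is
\begin{equation}\label{eq:H}
\Hr_N^t\coloneqq\frac1{2N}\sum_{i=1}^N|v_i^t-u^t(x_i^t)|^2+\frac1{\vep^2}\Fr_N(X_N^t,\mu_V+\vep^2\Uu^t)+\frac1{\vep^2}\int\zeta\,d\mu_N^t,
\end{equation}
where $u$ has been extended to $\R^d$ and the \emph{corrector} $\Uu$ does not depend on $N$ or $\vep$.

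\begin{thm}[Informal; {\cite[Theorem 1.1]{RS}}]\label{thm:informal}
Let $V$, $\Sigma$ and the solution $u$ of \eqref{eq:Lake} on $[0,T]$ satisfy the regularity assumptions of \cite{RS}. There are continuous $C_1,C_2,C_3:[0,T]\to[0,\infty)$, independent of $N$ and $\vep$, such that every solution of \eqref{eq:ODE} satisfies
\begin{equation}\label{eq:informal}
\Hr_N^t+\frac{\log N}{2dN\vep^2}\indic_{s=0}\le e^{C_1^t}\Big(\Hr_N^0+\frac{\log N}{2dN\vep^2}\indic_{s=0}+C_2^t\frac{N^{\frac sd-1}}{\vep^2}+C_3^t\vep^2\Big).
\end{equation}
If $\vep$, $N^{\frac sd-1}/\vep^2$ and the left side at $t=0$ tend to zero, then $\frac1N\sum_i\delta_{(x_i^t,v_i^t)}\rightharpoonup\mu_V(x)\delta_{u^t(x)}(v)$ for all $t\in[0,T]$.
\end{thm}

The precise statement is Theorem \ref{thm:main}. As in \cite[Theorem 5.2]{RS}, its exponential rate involves only $\|u\|_{W^{1,\infty}}$. It covers a class of correctors that includes both $\Uu=0$ and the one in \cite{RS}.

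\subsection{Method of proof}
We keep the Gr\"onwall scheme of \cite{HI,RS} and change the proofs of its two inputs.

For the confinement, \cite{RS} uses only that $u$ is tangent to $\partial\Sigma$. We use the stronger fact that $\dv(\mu_Vu)=0$. We write $\nabla\zeta(x)$, up to a Taylor remainder of $\nabla V$, as the integral of a gradient against $\mu_V(dy)$. The constraint then lets us replace $u(x)$ by $u(x)-u(y)$, which gains one power of $\dist(x,\Sigma)$. What remains is an upper bound on $\mu_V$ and a lower bound on $\zeta$, and these follow from the maximum principle.

For the commutator, we truncate $\g$ as in \cite{HRS}, but with Gaussians. It is pointed out there that a single Gaussian satisfies no commutator estimate. However, the whole truncated kernel is a positive superposition of Yukawa potentials, as in \cite{LR}, all mollified by the \emph{same} Gaussian. Moving that Gaussian past the vector field produces a commutator of DiPerna--Lions type \cite{DL}, and it suffices to bound this pointwise. (Heat kernel mollification is used to build a different metric in \cite{NS}.) We have not found this combination, or the above use of the constraint, in the literature.

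Beyond textbook analysis, we quote only the explicit formulas \eqref{eq:barriers} and Kellogg's boundary regularity theorem for harmonic functions.

\subsection{Organization of the article}
Section \ref{sec:eq} treats the confinement and Section \ref{sec:ME} the modulated potential energy. Section \ref{sec:Lake} describes the fluid solutions and correctors. Section \ref{sec:main} states and proves the theorem. Appendix \ref{sec:app} proves the two growth bounds used in Section \ref{sec:eq}.

\subsection{Notation}
The positive constants $c,C$ may change from line to line and never depend on $N$, $\vep$ or the particles. Time is written as a superscript and often omitted. We let $\Xc$ be the space of bounded functions on $\R^d$ with
\[
\|\phi\|_*\coloneqq\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{|x-y|^a}+\|\phi\|_{\dot H^a}<\infty,
\]
normed by $\|\phi\|_{L^\infty}+\|\phi\|_*$. Here $\|\phi\|_{\dot H^a}^2=\|(-\Delta)^{a/2}\phi\|_{L^2}^2$, which for $a<1$ is a multiple of $\iint|\phi(x)-\phi(y)|^2|x-y|^{-d-2a}$. Thus $\Xc$ is an algebra. It contains every compactly supported function that is Lipschitz, or H\"older with exponent greater than $a$.

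\section{The equilibrium measure and the effective confinement}\label{sec:eq}

\subsection{The equilibrium measure}
The measure $\mu_V$ minimizes $\int V\,d\mu+\frac12\iint\g(x-y)\,d\mu^{\otimes2}$ over probability measures. We only use its Euler--Lagrange condition (see \cite[Chapter 2]{SerLN}): for a constant $c_V$, the function
\begin{equation}\label{eq:zeta}
\zeta\coloneqq h+V-c_V,\qquad h\coloneqq\g*\mu_V,
\end{equation}
is nonnegative and vanishes on $\Sigma$.

\subsection{Assumptions}
We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\mu_V$ has a bounded density, and $\Sigma$ is the closure of a bounded $C^{1,1}$ open set $\Omega$.
\item\label{A2} $\{\zeta=0\}=\Sigma$.
\item\label{A3} $V\in C^{2,a}_{\mathrm{loc}}(\R^d)$, and $\Delta V>0$ on $\Sigma$.
\end{enumerate}
These are among the hypotheses of \cite{RS}. Indeed, \ref{A1} is a standing assumption of Section 2.1 there, and \ref{A2}, \ref{A3} follow from (H1), (H4), (H5) there. Note that $h$ is continuous on $\R^d$ and smooth outside $\Sigma$.

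Fix $r_0,c_0\in(0,1)$ so that $c_0\le\Delta V\le c_0^{-1}$ on $U\coloneqq\{\dist(\cdot,\Sigma)<r_0\}$, and so that
\begin{equation}\label{eq:balls}
B(x_0-r_0n,r_0)\subset\Omega,\qquad B(x_0+r_0n,r_0)\cap\Sigma=\emptyset
\end{equation}
for every $x_0\in\partial\Sigma$ with outer normal $n$. For $x\in U\setminus\Sigma$, write $\rho=\dist(x,\Sigma)$ and $x=x_0+\rho n$, where $x_0$ is the nearest point of $\Sigma$. Then
\begin{equation}\label{eq:Bx}
B_x^-\coloneqq B\big(x_0-\tfrac\rho2n,\tfrac\rho2\big)\subset\Omega\cap B(x,2\rho).
\end{equation}

\subsection{The derivative of the confinement along the flow}
The following growth rates are known. A direct proof is given in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:growth}
There are $c,C>0$ and $\rho_0\in(0,r_0)$, depending on $d,s,V$, such that
\begin{align}
\mu_V(y)&\le C\dist(y,\partial\Sigma)^b&&\text{for a.e. }y\in\Omega,\label{eq:muup}\\
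\zeta(x)&\ge c\dist(x,\Sigma)^{1+a}&&\text{if }\dist(x,\Sigma)\le\rho_0.\label{eq:zetalow}
\end{align}
\end{lemma}

The next lemma takes the place of \cite[Lemma 2.3]{RS}. That result allows all tangent fields, but the theorem needs only those below.

\begin{lemma}\label{lem:transport}
Let $v$ be a Lipschitz vector field supported in $B(0,R)$, with $\dv(\mu_Vv)=0$ in $\mathcal D'(\R^d)$. Then, with $C=C(d,s,V,R)$,
\[
|v\cdot\nabla\zeta|\le C\|v\|_{W^{1,\infty}}\,\zeta\qquad\text{in }\R^d\setminus\Sigma.
\]
\end{lemma}

\begin{proof}
On the compact set $\{|x|\le R,\ \dist(x,\Sigma)\ge\rho_0\}$, the function $\zeta$ is positive and $C^1$, so the bound holds there. Fix $x$ with $0<\rho=\dist(x,\Sigma)<\rho_0$. By \eqref{eq:zetalow}, it suffices to bound $|v(x)\cdot\nabla\zeta(x)|$ by $C\|v\|_{W^{1,\infty}}\rho^{1+a}$.

Choose once and for all $\psi_0\in C_c^\infty(B(-\frac32e_1,\frac12))$ with $\int P\psi_0=P(0)$ for all polynomials $P$ of degree at most two. A nonnegative bump function $\chi$ times a suitable polynomial will do, since $\int PQ\chi$ is an inner product on these polynomials. A dilation by $\rho$ and an isometry turn $\psi_0$ into $\psi\in C_c^\infty(B_x^-)$ with $\|\psi\|_{L^1}\le C$ and $\int P\psi=P(x)$.

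The function $k\coloneqq\g*(\delta_x-\psi)$ is smooth away from $x$, and
\begin{equation}\label{eq:k}
|\nabla k(y)|\le C\rho^3|x-y|^{-s-4}\qquad\text{for }|x-y|\ge\rho.
\end{equation}
Indeed, by homogeneity of $\nabla\g$ we may take $x=0$, $\rho=1$, $\psi=\psi_0$. Then \eqref{eq:k} holds for $1\le|y|\le4$ by continuity, and for $|y|>4$ by expanding $\nabla\g(y-\cdot)$ to second order.

Since $\zeta=0$ on $\supp\psi$, we have
\[
\nabla\zeta(x)=\nabla\zeta(x)+\int\zeta\nabla\psi=\Big(\nabla V(x)-\int\psi\nabla V\Big)-\int\nabla k\,d\mu_V.
\]
The bracket is $O(\rho^{1+a})$, because $\nabla V\in C^{1,a}_{\mathrm{loc}}$ and $\psi$ reproduces affine functions. As $k$ is smooth near $\Sigma$, the constraint gives $\int v\cdot\nabla k\,d\mu_V=0$. Also $\mu_V(y)\le C|x-y|^b$ by \eqref{eq:muup}. Therefore
\begin{align*}
\Big|v(x)\cdot\int\nabla k\,d\mu_V\Big|&=\Big|\int(v(x)-v(y))\cdot\nabla k(y)\,d\mu_V(y)\Big|\\
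&\le C\|\nabla v\|_{L^\infty}\,\rho^3\int_{|z|\ge\rho}|z|^{b-s-3}\,dz=C\|\nabla v\|_{L^\infty}\,\rho^{1+a},
\end{align*}
where we used $d+b-s-3=a-2<0$.
\end{proof}

\section{The modulated potential energy and commutators}\label{sec:ME}

In this section, $\mu$ is a bounded, compactly supported probability density, the points $x_i$ are distinct, and $\nu\coloneqq\mu_N-\mu$. Set
\[
\tau_N\coloneqq(N\|\mu\|_{L^\infty})^{-2/d},\qquad e_N\coloneqq\|\mu\|_{L^\infty}^{\frac sd}N^{\frac sd-1}=\|\mu\|_{L^\infty}\tau_N^a=N^{-1}\tau_N^{-s/2}.
\]

Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ be the heat kernel. By scaling and radial symmetry, $\nabla\g=\kappa\int_0^\infty t^{a-1}\nabla G_t\,dt$ away from the origin, for some $\kappa=\kappa(d,s)>0$. The integral converges because $s>-2$. For $\tau>0$, split $\g=\f_\tau+\g_\tau$ with
\[
\f_\tau\coloneqq\kappa\int_0^\tau t^{a-1}G_t\,dt.
\]
Since $|x||\nabla G_t(x)|\le CG_{2t}(x)$, the short-range part satisfies
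\begin{equation}\label{eq:f}
\f_\tau\ge0,\qquad\|\f_\tau\|_{L^1}=\frac\kappa a\tau^a,\qquad|x||\nabla\f_\tau(x)|\le C\f_{2\tau}(x).
\end{equation}
The long-range part has gradient $\kappa\int_\tau^\infty t^{a-1}\nabla G_t\,dt$, so it extends smoothly to the origin. By integration and by scaling,
\begin{equation}\label{eq:gtau}
\g_\tau(x)=\g_\tau(0)+\kappa\int_\tau^\infty t^{a-1}\big(G_t(x)-G_t(0)\big)dt,\qquad\g_\tau(0)=\tau^{-s/2}\g_1(0)-\frac{\log\tau}2\indic_{s=0}.
\end{equation}
As $\nu$ has mass zero, it follows that
\begin{equation}\label{eq:Q}
Q_\tau\coloneqq\iint\g_\tau(x-y)\,d\nu^{\otimes2}=\kappa\int_\tau^\infty t^{a-1}\|G_{t/2}*\nu\|_{L^2}^2\,dt=\int\widehat\g_\tau\,|\widehat\nu|^2\frac{d\xi}{(2\pi)^d}\ge0,
\end{equation}
where $\widehat\g_\tau(\xi)\coloneqq\kappa\int_\tau^\infty t^{a-1}e^{-t|\xi|^2}dt$. We also put $S_\tau\coloneqq N^{-2}\sum_{i\ne j}\f_\tau(x_i-x_j)\ge0$. The first lemma is the splitting argument of \cite{HRS}.

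\begin{lemma}\label{lem:split}
There is $C_0=C_0(d,s)$ such that
\begin{equation}\label{eq:Fc}
\Fc_N\coloneqq\Fr_N(X_N,\mu)+\frac{\log(N\|\mu\|_{L^\infty})}{2dN}\indic_{s=0}+C_0e_N
\end{equation}
satisfies $Q_\tau+S_\tau+e_N\le2\Fc_N$ for $\tau\in\{\tau_N,2\tau_N\}$.
\end{lemma}

\begin{proof}
Restore the diagonal in the $\g_\tau$ part of $\Fr_N$. Expand the $\f_\tau$ part and drop its nonnegative $\mu\otimes\mu$ term. This gives
\[
2\Fr_N\ge Q_\tau-\frac{\g_\tau(0)}N+S_\tau-2\|\mu\|_{L^\infty}\|\f_\tau\|_{L^1}.
\]
Now use \eqref{eq:f} and \eqref{eq:gtau}.
\end{proof}

\begin{lemma}\label{lem:coer}
For $\phi\in\Xc$, we have $|\int\phi\,d\nu|\le C\|\phi\|_*\Fc_N^{1/2}$, with $C=C(d,s,\|\mu\|_{L^\infty})$.
\end{lemma}

\begin{proof}
Let $\tau=\tau_N$. Since $r^{a-1}\ge e^{-r}$ for $r>0$,
\[
\widehat\g_\tau(\xi)=\kappa|\xi|^{-2a}\int_{\tau|\xi|^2}^\infty r^{a-1}e^{-r}\,dr\ge\frac\kappa2|\xi|^{-2a}e^{-2\tau|\xi|^2}.
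\]
Hence $\|G_\tau*\nu\|_{\dot H^{-a}}^2\le CQ_\tau$, and
\[
\Big|\int\phi\,d\nu\Big|\le\|\phi\|_{\dot H^a}\|G_\tau*\nu\|_{\dot H^{-a}}+2\|\phi-G_\tau*\phi\|_{L^\infty}\le C\|\phi\|_*\big(Q_\tau^{1/2}+\tau^{a/2}\big).
\]
Lemma \ref{lem:split} bounds both terms.
\end{proof}

We now prove the sharp commutator estimate, first obtained in \cite{RScomm}. Let
\[
I_N[v]\coloneqq\iint_{x\ne y}(v(x)-v(y))\cdot\nabla\g(x-y)\,d\nu^{\otimes2}(x,y).
\]

\begin{prop}\label{prop:comm}
For $v\in W^{1,\infty}(\R^d,\R^d)$, we have $|I_N[v]|\le C\|\nabla v\|_{L^\infty}\Fc_N$, with $C=C(d,s)$.
\end{prop}

\begin{proof}
Normalize $\|\nabla v\|_{L^\infty}=1$ and let $\tau=\tau_N$. By \eqref{eq:f} and Lemma \ref{lem:split}, the contribution of $\f_\tau$ to $I_N[v]$ is at most
\[
C\iint_{x\ne y}\f_{2\tau}(x-y)\,d(\mu_N+\mu)^{\otimes2}\le C(S_{2\tau}+e_N)\le C\Fc_N
\]
in absolute value. The contribution of $\g_\tau$ is $2J$, where $J\coloneqq\int v\cdot(\nabla\g_\tau*\nu)\,d\nu$.

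Write $t^{a-1}=\int_{[0,\infty)}e^{-\lambda t}\sigma(d\lambda)$, with $\sigma=\delta_0$ if $a=1$ and $\sigma=\lambda^{-a}d\lambda/\Gamma(1-a)$ if $a<1$. The measure $\sigma_\tau\coloneqq\kappa e^{-\lambda\tau}\sigma$ has mass $\kappa\tau^{a-1}$, and
\[
\widehat\g_\tau(\xi)=e^{-\tau|\xi|^2}\int\frac{\sigma_\tau(d\lambda)}{\lambda+|\xi|^2}.
\]
Set
\[
\bar\nu\coloneqq G_{\tau/2}*\nu,\qquad h_\lambda\coloneqq(\lambda-\Delta)^{-1}\bar\nu,\qquad E_\lambda\coloneqq\int|\nabla h_\lambda|^2+\lambda h_\lambda^2.
\]
When $\lambda=0$ only $\nabla h_0$ is used. It belongs to every $H^k$, because $|\widehat\nu(\xi)|=O(|\xi|)$. The same bound makes the Fourier integrals converge absolutely, and Plancherel's theorem gives
\begin{equation}\label{eq:J}
Q_\tau=\int E_\lambda\,\sigma_\tau(d\lambda),\qquad J=\int\Big(\int\nabla h_\lambda\cdot G_{\tau/2}*(v\nu)\,dx\Big)\sigma_\tau(d\lambda).
\end{equation}

Decompose $G_{\tau/2}*(v\nu)=v\bar\nu+r$, where $r(x)\coloneqq\int(v(y)-v(x))G_{\tau/2}(x-y)\,d\nu(y)$. Since $\bar\nu=\lambda h_\lambda-\Delta h_\lambda$, integration by parts gives the stress-energy identity
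\[
\int\nabla h_\lambda\cdot v\,\bar\nu=\int\nabla v:(\nabla h_\lambda)^{\otimes2}-\frac12\int(\dv v)\big(|\nabla h_\lambda|^2+\lambda h_\lambda^2\big).
\]
This is at most $CE_\lambda$ in absolute value, while $|\int\nabla h_\lambda\cdot r|\le E_\lambda+\|r\|_{L^2}^2$. By \eqref{eq:J},
\[
|J|\le CQ_\tau+\kappa\tau^{a-1}\|r\|_{L^2}^2.
\]

Finally, $|x|G_{\tau/2}(x)\le C\sqrt\tau\,G_\tau(x)$ and $|\nu|=\nu+2\mu$, so $|r|\le C\sqrt\tau\,G_\tau*(\nu+2\mu)$. Thus
\[
\tau^{a-1}\|r\|_{L^2}^2\le C\tau^a\|G_\tau*\nu\|_{L^2}^2+C\tau^a\|\mu\|_{L^\infty}\le C(Q_\tau+e_N).
\]
In the last step we kept only $t\in[\tau,2\tau]$ in \eqref{eq:Q}, where $\|G_{t/2}*\nu\|_{L^2}\ge\|G_\tau*\nu\|_{L^2}$. Lemma \ref{lem:split} completes the proof.
\end{proof}

\section{The Lake equation}\label{sec:Lake}

The particles can leave $\Sigma$, so the fluid variables must be defined on all of $\R^d$. Write $A\coloneqq\partial_tu+\gamma u+u\cdot\nabla u$.

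\begin{defn}\label{def:adm}
A pair $(u,p)$ on $[0,T]\times\R^d$ is \emph{admissible} if:
\begin{enumerate}[(i)]
\item $u$, $p$ and their first derivatives in $(t,x)$ lie in $L^\infty([0,T],\Xc)$, and $\supp u^t\subset B(0,R)$ for a fixed $R$;
\item $\dv(\mu_Vu^t)=0$ in $\mathcal D'(\R^d)$;
\item the \emph{residual} $\Rc\coloneqq A+\nabla p$ vanishes on $\Sigma$.
\end{enumerate}
\end{defn}

Let us check that this includes the solutions in \cite[Theorem 5.2]{RS}. There $\Omega$ is connected, and a solution of \eqref{eq:Lake} is extended by Stein's linear operator \cite[Chapter VI]{Stein} and a cutoff. It satisfies $\partial_t^ku\in L^\infty_tW^{m-k,\infty}_x$ for $k\le2$, with $m>1+2a$. (Noninteger orders are understood in the H\"older--Zygmund sense.) The no-flux condition gives (ii). Normalize $p$ to have mean zero in $\Omega$. The relations $\nabla p=-A$ and $\nabla\partial_tp=-\partial_tA$ show that $p\in L^\infty_tW^{m,\infty}(\Omega)$ and $\partial_tp\in L^\infty_tW^{m-1,\infty}(\Omega)$. Extend $p$ in the same way as $u$. Then (iii) holds, and so does (i), because compactly supported functions in $W^{m-1,\infty}$ belong to $\Xc$.

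We describe a corrector $\Uu$ by its potential $q=\g*\Uu$. Expanding the square gives
\begin{equation}\label{eq:expand}
\Fr_N(X_N,\mu_V+\vep^2\Uu)=\Fr_N(X_N,\mu_V)-\vep^2\int q\,d(\mu_N-\mu_V)+\frac{\vep^4}{2\cd}\|q\|_{\dot H^a}^2.
\end{equation}
The right side makes sense for every $q\in\Xc$, and we write $\Hr_N[q]$ for the resulting energy \eqref{eq:H}. The natural choice is $q=p$.

\begin{remark}\label{rem:corrector}
The corrector of \cite{RS} is a multiple of $(-\Delta)^{a-1}\dv A$, so its potential $q$ is a multiple of $(-\Delta)^{-1}\dv A$. This $q$ is bounded in $\Xc$ on $[0,T]$. Indeed, it is bounded and Lipschitz because $A$ is H\"older with compact support. For $d\ge2$ it lies in $\dot H^a$ because $|\widehat q|\le C|\widehat A|/|\xi|$. For $d=1$, the constraint forces $u=0$ on $\Sigma$, so the linear extension and $q$ both vanish.

The proof of \cite[Lemma 5.5]{RS} uses $\nabla q=-A$ on all of $\R^d$. When this holds, $(u,q)$ is itself an admissible pair, with $\Rc=0$. But it requires $A$ to be curl-free outside $\Sigma$, which an extension need not ensure. This is why we keep the residual $\Rc$ and distinguish $q$ from $p$.
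\end{remark}

\section{Main proof}\label{sec:main}

\subsection{Statement of the main result}
From now on, the notation of Section \ref{sec:ME} is used with $\mu=\mu_V$. Define
\[
\Hs_N^t[q]\coloneqq\Hr_N^t[q]+\frac{\log(N\|\mu_V\|_{L^\infty})}{2dN\vep^2}\indic_{s=0}+\frac{C_0\|\mu_V\|_{L^\infty}^{\frac sd}N^{\frac sd-1}}{\vep^2}.
\]

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A3}, and let $(u,p)$ be admissible. Set
\[
L^t\coloneqq1+\|u^t\|_{W^{1,\infty}},\qquad M^t\coloneqq L^t\|p^t\|_*^2+\|\partial_tp^t\|_*^2+\|u^t\cdot\nabla p^t\|_*^2+\big\||\Rc^t|^2\big\|_*^2,
\]
which are bounded on $[0,T]$. There is $C=C(d,s,V,R)$ such that the following holds for all $N\ge1$, $\vep>0$, $t\in[0,T]$ and all solutions\footnote{The initial positions are distinct. For $s\ge0$ they remain so, since the energy does not increase. For $s<0$, which forces $d=1$, collisions are possible. The proof applies to any continuation in which the collision times form a null set and the pair forces are integrable in time. The energies are then still absolutely continuous.} of \eqref{eq:ODE}.
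\begin{enumerate}[(i)]
\item With $\Lambda^t\coloneqq C\int_0^tL^{t'}dt'$,
\begin{equation}\label{eq:main}
\Hs_N^t[p]\le e^{\Lambda^t}\Big(\Hs_N^0[p]+C\vep^2\int_0^tM^{t'}dt'\Big).
\end{equation}
\item Let $q:[0,T]\to\Xc$ be bounded and let $\theta>0$. There is $C'$, independent of $N$, $\vep$, $t$ and the particles, such that
\begin{equation}\label{eq:mainq}
\Hs_N^t[q]\le e^{\theta+\Lambda^t}\big(\Hs_N^0[q]+C'\vep^2\big).
\end{equation}
\item If $\vep\to0$ and $\Hs_N^0[q]\to0$ for one such $q$, then $\frac1N\sum_i\delta_{(x_i^t,v_i^t)}\rightharpoonup\mu_V(x)\delta_{u^t(x)}(v)$.
\end{enumerate}
\end{thm}

The quantity $\Hs_N^t[q]$ differs from the left side of \eqref{eq:informal} by a fixed multiple of $N^{\frac sd-1}/\vep^2$. By Section \ref{sec:Lake}, parts (ii) and (iii) therefore give Theorem \ref{thm:informal} with the corrector of \cite{RS}.

\begin{remark}
Part (i) is the counterpart of the explicit bound in \cite[Theorem 5.2]{RS}. It has the same exponential rate, needs no smallness of $\vep$, and has no further $N$-dependent error. We normalize with $\|\mu_V\|_{L^\infty}$ in place of $\|\mu_V+\vep^2\Uu\|_{L^\infty}$, and we express the coefficient of $\vep^2$ through $p$ and $\Rc$ in place of $\Uu$. Part (i) applies to the corrector of \cite{RS} whenever the cancellation used there is valid. For a corrector that does not match the pressure on $\Sigma$, some loss at $t=0$, as in (ii), is unavoidable; see Remark \ref{rem:loss}.
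\end{remark}

\subsection{The time derivative of the total modulated energy}
Let $w_i\coloneqq v_i-u(x_i)$ and $K\coloneqq\frac1{2N}\sum_i|w_i|^2$. By \eqref{eq:expand},
\begin{equation}\label{eq:HD}
\Hs_N[q]=\Ds-\int q\,d\nu+\frac{\vep^2}{2\cd}\|q\|_{\dot H^a}^2,\qquad\Ds\coloneqq K+\frac1{\vep^2}\Fc_N+\frac1{\vep^2}\int\zeta\,d\mu_N.
\end{equation}
Each of the three terms of $\Ds$ is nonnegative.

\begin{lemma}\label{lem:dt}
The function $t\mapsto\Hs_N^t[p]$ is absolutely continuous, and for a.e.\ $t$,
\begin{equation}\label{eq:dt}
\begin{split}
\frac d{dt}\Hs_N[p]={}&-2\gamma K-\frac1N\sum_i\nabla u(x_i):w_i^{\otimes2}+\frac1{2\vep^2}I_N[u]+\frac1{\vep^2}\int_{\R^d\setminus\Sigma}u\cdot\nabla\zeta\,d\mu_N\\
&-\frac1N\sum_iw_i\cdot\Rc(x_i)-\int(\partial_tp+u\cdot\nabla p)\,d\nu+\frac{\vep^2}{\cd}\langle p,\partial_tp\rangle_{\dot H^a}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
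The first derivatives of $u$ and $p$ are bounded and equicontinuous in $x$, so the chain rule holds along trajectories for a.e.\ $t$. Up to a constant, $\Fc_N+\int\zeta\,d\mu_N$ equals
\[
W\coloneqq\frac1{2N^2}\sum_{i\ne j}\g(x_i-x_j)+\frac1N\sum_iV(x_i).
\]
By \eqref{eq:ODE},
\[
\dot W=\sum_iv_i\cdot\nabla_{x_i}W,\qquad\dot w_i=-\gamma w_i-(w_i\cdot\nabla)u(x_i)-A(x_i)-\frac N{\vep^2}\nabla_{x_i}W.
\]
Hence
\begin{equation}\label{eq:dtD}
\dot\Ds=-2\gamma K-\frac1N\sum_i\nabla u(x_i):w_i^{\otimes2}-\frac1N\sum_iw_i\cdot A(x_i)+\frac1{\vep^2}\sum_iu(x_i)\cdot\nabla_{x_i}W.
\end{equation}
Since $\int u\cdot\nabla p\,d\mu_V=0$, we also have
\begin{equation}\label{eq:dtp}
\frac d{dt}\int p\,d\nu=\int(\partial_tp+u\cdot\nabla p)\,d\nu+\frac1N\sum_iw_i\cdot\nabla p(x_i).
\end{equation}

It remains to identify the last sum in \eqref{eq:dtD}. Let $\omega(x)\coloneqq\int(u(x)-u(y))\cdot\nabla\g(x-y)\,d\mu_V(y)$. Symmetrizing in $i,j$ and expanding $\nu^{\otimes2}$ gives
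\begin{equation}\label{eq:virial}
\sum_iu(x_i)\cdot\nabla_{x_i}W=\frac12I_N[u]+\int(\omega+u\cdot\nabla V)\,d\mu_N-\frac12\int\omega\,d\mu_V.
\end{equation}
Define $\omega_\tau$ like $\omega$, with the smooth kernel $\g_\tau$ in place of $\g$. The constraint gives $\omega_\tau=u\cdot\nabla(\g_\tau*\mu_V)$, and then $\int\omega_\tau\,d\mu_V=0$. By \eqref{eq:f}, $\omega_\tau\to\omega$ and $\g_\tau*\mu_V\to h$ uniformly as $\tau\to0$. So $\int\omega\,d\mu_V=0$, and $\omega+u\cdot\nabla V$ is a continuous function equal to $u\cdot\nabla\zeta$ in the sense of distributions. In particular it vanishes in $\Omega$, hence on $\Sigma$. Combining \eqref{eq:HD} with \eqref{eq:dtD}--\eqref{eq:virial} proves \eqref{eq:dt}.
\end{proof}

\subsection{Gr\"onwall argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:coer} and $\Fc_N\le\vep^2\Ds$, for $\phi\in\Xc$ and $\delta\in(0,1]$,
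\begin{equation}\label{eq:young}
\Big|\int\phi\,d\nu\Big|\le\delta\Ds+\frac{C\vep^2}\delta\|\phi\|_*^2,\qquad\text{and hence}\qquad\big|\Hs_N[\phi]-\Ds\big|\le\delta\Ds+\frac{C\vep^2}\delta\|\phi\|_*^2.
\end{equation}

(i) By Proposition \ref{prop:comm} and Lemma \ref{lem:transport}, the first line on the right of \eqref{eq:dt} is at most $CL\Ds$. Since $\Rc=0$ on $\Sigma$,
\[
-\frac1N\sum_iw_i\cdot\Rc(x_i)\le K+\frac12\int|\Rc|^2\,d\mu_N=K+\frac12\int|\Rc|^2\,d\nu.
\]
Apply \eqref{eq:young} first with $\phi=\frac12|\Rc|^2-\partial_tp-u\cdot\nabla p$ and $\delta=1$, and then with $\phi=p$ and $\delta=\frac12$. This yields
\[
\frac d{dt}\Hs_N[p]\le CL\Ds+C\vep^2M\le CL\,\Hs_N[p]+C\vep^2M.
\]
Multiplying by $e^{-\Lambda^t}$ and integrating gives \eqref{eq:main}.

(ii) Let $\delta\in(0,1)$, and allow $C'$ to depend also on $\delta,\gamma,T,u,p,q$. By \eqref{eq:main} and \eqref{eq:young} with $\phi=p$,
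\begin{equation}\label{eq:D}
\Ds^t\le\frac{1+\delta}{1-\delta}\,e^{\Lambda^t}\big(\Ds^0+C'\vep^2\big).
\end{equation}
Now use \eqref{eq:young} with $\phi=q$, at times $t$ and $0$. We obtain \eqref{eq:mainq} on choosing $\delta$ so that $(\frac{1+\delta}{1-\delta})^2=e^\theta$.

(iii) By \eqref{eq:young} and \eqref{eq:D}, $\Ds^t\to0$ uniformly on $[0,T]$. Let $\varphi\in C_c^\infty(\R^{2d})$. The function $\phi(x)=\varphi(x,u^t(x))$ is Lipschitz with compact support, so Lemma \ref{lem:coer} gives
\[
\Big|\frac1N\sum_i\varphi(x_i^t,v_i^t)-\int\phi\,d\mu_V\Big|\le\|\nabla\varphi\|_{L^\infty}(2\Ds^t)^{1/2}+C\vep\|\phi\|_*(\Ds^t)^{1/2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:loss}
Suppose that $q$ has the regularity required of $p$ in Definition \ref{def:adm}, that $u$ and $q$ are $C^1$ in time with values in $\Xc$, and that $Y\coloneqq A^0+\nabla q^0$ does not vanish identically on $\Sigma$. Then there is no bound of the form
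\[
\Hs_N^t[q]\le e^{Ct}\big(\Hs_N^0[q]+Ct(\vep^2+\vep^{-2}N^{\frac sd-1})\big).
\]
Indeed, \eqref{eq:dt} holds with $q$ and $A+\nabla q$ in place of $p$ and $\Rc$. Choose $x_i^0\in\Sigma$ with $\Fc_N\to0$; this is possible since $\Fr_N$ has expectation $O(1/N)$ under $\mu_V^{\otimes N}$. Take $w_i^0=-\vep Y(x_i^0)$ and let $N\to\infty$ with $\vep$ fixed. The limit of $\Hs_N^0[q]$ is $O(\vep^2)$, while the derivative at $t=0$ tends to $\vep\int|Y|^2d\mu_V+O(\vep^2)$. For small $\vep$ this contradicts the bound.
\end{remark}

\appendix

\section{Growth near the boundary}\label{sec:app}

We prove Lemma \ref{lem:growth}.

\subsection{The Coulomb case}
If $a=1$, then \eqref{eq:muup} is part of \ref{A1}. For \eqref{eq:zetalow} we use Kellogg's theorem \cite[Theorem 8.34]{GT}. It states that if a function is harmonic in a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$, and is continuous on the closure with $C^{1,\alpha}$ boundary values, then it is $C^{1,\alpha}$ on the closure.

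Since $\mu_V$ is bounded, $h$ is $C^1$, and so $\nabla\zeta=0$ on $\Sigma$. Let $D$ be a large ball with $\Sigma$ removed. Each $\partial_jh$ is harmonic in $D$, is smooth near the outer sphere, and equals $-\partial_jV\in C^{1,1}$ on $\partial\Sigma$. Hence $\zeta\in C^2(\overline D)$. Differentiating $\nabla\zeta=0$ along $\partial\Sigma$ shows that $\partial_{nn}\zeta=\Delta\zeta=\Delta V\ge c_0$ there, the derivatives being taken from $D$. Taylor's formula along normals gives \eqref{eq:zetalow}.

\subsection{The super-Coulomb case}
Let $a<1$. We use two ideas from Silvestre \cite{Sil}: the density satisfies an equation of order $2b$ in $\Omega$, and $\zeta$ is semiconvex by comparison with its translates. The barriers are those of Ros-Oton and Serra \cite{RoS}. For $r>0$, let
\[
\underline\psi_r(x)\coloneqq(r^2-|x|^2)_+^b,\qquad\overline\psi_r(x)\coloneqq|x|^{-d}(|x|^2-r^2)_+^b.
\]
There is $\kappa_b=\kappa_b(d)>0$ such that
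\begin{equation}\label{eq:barriers}
(-\Delta)^b\underline\psi_r=\kappa_b\quad\text{for }|x|<r,\qquad(-\Delta)^b\overline\psi_r=\kappa_br^{2b}|x|^{-d-2b}\quad\text{for }|x|>r.
\end{equation}
The first formula is Getoor's \cite{Get}, and the second is its Kelvin transform; see \cite[(1.4) and Proposition A.1]{RoS}.

By the \emph{maximum principle} we mean the following consequence of the singular integral formula for $(-\Delta)^\beta$, $0<\beta<1$. If a nonconstant continuous function is smooth near a point of global maximum, then its fractional Laplacian is positive at that point.

Let $\chi_\eta\ge0$ be a smooth mollifier supported in $B(0,\eta)$, with $\eta<r_0/2$. Put $\mu_\eta\coloneqq\chi_\eta*\mu_V$ and $r\coloneqq r_0-\eta$.

\medskip\noindent\textbf{Step 1: bounds on the density.}
Outside $\Sigma$, direct differentiation gives
\begin{equation}\label{eq:lap}
\Delta\zeta(x)=\Delta V(x)+2b\int|x-y|^{-d-2b}\,d\mu_V(y).
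\end{equation}
So $\zeta$ is subharmonic in $U\setminus\Sigma$. It also satisfies the sub-mean value inequality at points of $\Sigma$, where it is minimal. Thus it is subharmonic in $U$. Since
\[
\cd(-\Delta)^b\mu_\eta=-\Delta(\chi_\eta*h)=\chi_\eta*(\Delta V-\Delta\zeta),
\]
we obtain
\begin{equation}\label{eq:mueta}
\cd(-\Delta)^b\mu_\eta\le c_0^{-1}\ \text{ in }\{\mu_\eta>0\},\qquad\cd(-\Delta)^b\mu_\eta\ge c_0\ \text{ in }\{x:B(x,\eta)\subset\Omega\}.
\end{equation}

Fix $x_0\in\partial\Sigma$ and let $z_\pm=x_0\pm r_0n$. By \eqref{eq:balls}, the set $\{\mu_\eta>0\}$ lies in the annulus $r<|x-z_+|<\diam\Sigma+2r_0$. Choose $C$, independent of $\eta$ and $x_0$, so that $C\cd(-\Delta)^b\overline\psi_r(\cdot-z_+)\ge c_0^{-1}$ in this annulus. If $\mu_\eta-C\overline\psi_r(\cdot-z_+)$ were positive somewhere, it would attain its maximum in $\{\mu_\eta>0\}$. By \eqref{eq:mueta}, this contradicts the maximum principle.

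Likewise, let $c=c_0/(\cd\kappa_b)$. A positive maximum of $c\underline\psi_r(\cdot-z_-)-\mu_\eta$ would lie in $B(z_-,r)$, which \eqref{eq:mueta} also excludes. Letting $\eta\to0$, we find that
\begin{equation}\label{eq:twosided}
c\,\underline\psi_{r_0}(y-z_-)\le\mu_V(y)\le C\,\overline\psi_{r_0}(y-z_+)
\end{equation}
at every Lebesgue point $y$ of $\mu_V$. Taking $x_0$ nearest to $y$ proves \eqref{eq:muup}.

\medskip\noindent\textbf{Step 2: semiconvexity.}
For $|e|\le1$, let $D_e\phi\coloneqq\phi-\frac12\phi(\cdot+e)-\frac12\phi(\cdot-e)$. On $\Sigma$ we have $D_e\zeta\le0$, and so $D_eh\le-D_eV\le C|e|^2$. The function $\chi_\eta*D_eh$ is smooth, tends to zero at infinity, and satisfies
\[
(-\Delta)^a(\chi_\eta*D_eh)=\cd D_e\mu_\eta\le\cd\mu_\eta.
\]
By the maximum principle, a positive maximum can occur only within distance $\eta$ of $\Sigma$. Letting $\eta\to0$ gives $D_eh\le C|e|^2$ on $\R^d$. Hence
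\begin{equation}\label{eq:semi}
D_e\zeta\le C|e|^2\qquad\text{in }U.
\end{equation}

\medskip\noindent\textbf{Step 3: the lower bound on $\zeta$.}
Let $x=x_0+\rho n\in U\setminus\Sigma$, and let $B_x^-$ be as in \eqref{eq:Bx}. The midpoints between $x$ and the points of $B_x^-$ form the ball
\[
B^+\coloneqq B\big(x_0+\tfrac\rho4n,\tfrac\rho4\big)\subset U\setminus\Sigma.
\]
By \eqref{eq:twosided}, $\mu_V(B_x^-)\ge c\rho^{d+b}$. So \eqref{eq:lap} gives $\Delta\zeta\ge c\rho^{-b}$ in $B^+$. As $\zeta\ge0$ at the center of $B^+$, the mean value inequality yields
\[
\sup_{B^+}\zeta\ge c\rho^{2-b}=c\rho^{1+a}.
\]
On the other hand, $\zeta=0$ in $B_x^-$, so \eqref{eq:semi} gives $\zeta\le\frac12\zeta(x)+C\rho^2$ in $B^+$. Therefore $\zeta(x)\ge c\rho^{1+a}-C\rho^2$. Since $a<1$, this proves \eqref{eq:zetalow} for small $\rho_0$.\qed

\end{document}
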